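\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{The First Radius at which a Random \v{C}ech Complex\\ Recovers the Homology of a Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
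\maketitle

\begin{abstract}
We study the set of all radii $r$ at which the \v{C}ech complex of a Poisson process of intensity $n$ on a closed Riemannian $d$-manifold has the $k$-th homology of the manifold. Write $\Lambda=n\omega_dr^d$. For $1\le k\le d-2$ this set begins at $\Lambda=\log n+(k-2)\log\log n-\log\log\log n+O(1)$, where any prescribed radius still fails with high probability. We find the limit law of its first point, and we show that the set consists of order $\log n$ intervals. For $1\le k\le d-1$ we also find the exact asymptotics of the logarithm of the recovery probability, for every sequence of radii with $r\to0$ and $\Lambda\to\infty$.
\end{abstract}

\section{Introduction}

\subsubsection*{Motivation}

Homological connectivity is the higher-dimensional counterpart of the connectivity of a random graph. It was introduced by Linial and Meshulam \cite{LM} for a combinatorial model. In the geometric setting one asks when a complex built on a random sample from a manifold has the homology of that manifold. This is also the basic question of topological inference \cite{NSW}.

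Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$ and volume one. Let $\cC_r$ be the \v{C}ech complex of radius $r$ on a homogeneous Poisson process $\cP_n$ of intensity $n$ on $M$. Put $\Lambda=\Lambda_r=n\omega_dr^d$, where $\omega_d$ is the volume of the unit ball in $\R^d$. Extending the work of Bobrowski and Weinberger \cite{BW} on the flat torus, Bobrowski and Oliveira \cite[Theorem 1.1]{BO} proved that for $1\le k\le d-1$ and $w(n)\to\infty$,
\begin{equation}\label{eq:BO}
\lim_{n\to\infty}\P\big(H_k(\cC_r)\cong H_k(M)\big)=
\begin{cases}1&\Lambda=\log n+k\log\log n+w(n),\\
0&\Lambda=\log n+(k-2)\log\log n-w(n).\end{cases}
\end{equation}
Bounds of this kind for manifolds with boundary are in \cite{KTV}.

The event in \eqref{eq:BO} is not monotone in $r$. Bobrowski \cite{Bob} therefore studied the event that the isomorphism holds at $r$ and at all larger radii. On the flat torus he showed that its sharp threshold is $\log n+(k-1)\log\log n$ for $k\le d-2$ and $\log n+(d-1)\log\log n$ for $k=d-1$, with Poisson limits in the critical windows. This locates the \emph{last} radius at which the homology is wrong.

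Here we locate the \emph{first} radius at which it is right, and we count how often it is gained and lost in between. These questions arise when the whole filtration is inspected, as in persistent homology, and a limit theorem at one radius does not answer them. We also replace the zero--one statement \eqref{eq:BO} by a formula valid in the entire dense regime.

\subsubsection*{Main Results}

Homology has coefficients in a fixed field, and $\beta_k(t)$ is the $k$-th Betti number of $\cC_t$. For $1\le k\le d-1$ set
\[
\gamma_k=d\,\frac{\Gamma(\frac{d-k+1}2)\,\Gamma(\frac d2)}{\Gamma(\frac{d-k}2)\,\Gamma(\frac{d+1}2)},\qquad \ell_k=\frac d{\gamma_k^2},\qquad c_k=D_k\ell_k,
\]
where $D_k$ is the explicit constant \eqref{eq:D}. These depend only on $d$ and $k$. For example, $\ell_1=16/(3\pi^2)$ and $c_1=64/(3\pi^2)$ when $d=3$.

Let $r_0>0$ be a small constant depending on $M$. Let $t_0=t_0(n)$ be any radius with $\Lambda_{t_0}\le1$ and $n\Lambda_{t_0}^{k+1}\to\infty$. Define
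\[
\cR_k=\{t\in[t_0,r_0]: H_k(\cC_t)\cong H_k(M)\},\qquad T_k=\inf\cR_k .
\]
The lower cutoff only removes the sparse phase in which $k$-cycles have not yet become numerous \cite{Kahle}. It is needed when $H_k(M)=0$.

\begin{thm}\label{thm:first}
Let $1\le k\le d-2$. For every $x\in\R$,
\begin{multline*}
\lim_{n\to\infty}\P\Big(\Lambda_{T_k}\le\log n+(k-2)\log\log n-\log\log\log n+\log c_k+\frac{x}{\log\log n}\Big)\\
=1-\exp(-e^x/\ell_k).
\end{multline*}
The number of connected components of $\cR_k$, divided by $\log n$, tends to $1/\ell_k$ in probability. In contrast, for every $d\ge 2$ the set $\cR_{d-1}$ is a single interval with probability tending to one.
\end{thm}

So the second line of \eqref{eq:BO} holds for all radii simultaneously only if one stays about $\log\log\log n$ below it. The resulting phase transition has a window of width $1/\log\log n$.

For the second result, define
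\[
W(r)=\int_Me^{-n\vol(B_r(x))}\dd x,\qquad \mu_k=c_k\,n\Lambda^{k-2}W(r),\qquad \nu=D_d\,n\Lambda^{d-1}W(r).
\]

\begin{thm}\label{thm:all}
Suppose only that $r\to0$ and $\Lambda\to\infty$. Then
\[
-\log\P\big(H_k(\cC_r)\cong H_k(M)\big)\sim
\begin{cases}
\mu_k&1\le k\le d-2,\\
\nu&k=d-1,\ \beta_d(M)=0,\\
\nu-\log(1+\nu)+\mu_{d-1}&k=d-1,\ \beta_d(M)=1.
\end{cases}
\]
\end{thm}

When $\Lambda r^2\to0$ we have $W(r)\sim e^{-\Lambda}$. As a by-product, the gap in \eqref{eq:BO} closes at its lower end for $k\le d-2$ and at its upper end for $k=d-1$. The main content lies away from this window. Below it the theorem gives the exact large deviation rate for recovery, however slowly $\Lambda$ grows. Above it the theorem gives the failure probability up to a factor $1+o(1)$, however fast $\Lambda$ grows. Curvature enters only through
\[
W(r)=e^{-\Lambda}\int_M\exp\Big(\frac{\mathrm{scal}(x)}{6(d+2)}\Lambda r^2+O(\Lambda r^3)\Big)\dd x .
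\]

\begin{rem}
Let $k\le d-2$. The limit law of $T_k$ and Theorem \ref{thm:all} hold, with the same proofs, for every notion of recovery that implies $\beta_k(r)=\beta_k(M)$ and is implied by $(k+1)$-connectedness of the pair $(M,\bigcup_{p\in\cP_n}B_r(p))$. This includes $H_k(\cC_r;\mathbb Z)\cong H_k(M;\mathbb Z)$ and, for $k=1$, $\pi_1(\cC_r)\cong\pi_1(M)$.
\end{rem}

\subsubsection*{Outline of the proof}

As in \cite{BW,BO,Bob}, we use Morse theory for the distance function and a Blaschke--Petkantschin formula (Sections \ref{sec:morse} and \ref{sec:bp}). The idea that the obstructions are critical $k$-faces with no coface comes from the $\Theta$-cycles of \cite{BW,BO} and from the analysis of the last cycles in \cite{Bob}.

Uncovered regions in a dense Boolean model are known to be nearly convex \cite{Hall,CMP}. We use a deterministic form of this fact: the convex hull of a small uncovered region is uncovered at a slightly smaller radius. In Section \ref{sec:pockets} this reduces $\beta_k(t)$ to a count of faces, for a whole range of $t$ at once. Section \ref{sec:faces} computes the birth rate and the lifetime distribution of these faces.

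Theorem \ref{thm:all} then follows from a two-sided form of the Lov\'asz local lemma (Section \ref{sec:all}). In Section \ref{sec:first} we compare $\beta_k(t)-\beta_k(M)$ with the length of an infinite-server queue whose load decreases slowly. The radius $T_k$ corresponds to the first time the queue is empty.

\section{Preliminaries}

\subsection{The \v{C}ech complex}

Balls $B_t(p)$ are open, and $\rho_p=\dist(p,\cdot)$. The complex $\cC_t$ is the nerve of the balls $B_t(p)$, $p\in\cP_n$. Closed balls, used in \cite{BO}, change it at only finitely many $t$, and almost surely not at a prescribed $t$. The choice therefore affects neither theorem. We write
\[
U_t=\bigcup_{p\in\cP_n}B_t(p),\qquad V_t=M\setminus U_t .
\]
A finite union of convex open sets is homotopy equivalent to its nerve, compatibly with inclusions \cite{CO}. In particular $\cC_t\simeq U_t$ for $t\le r_0$.

Expected sums over tuples of points of $\cP_n$ are computed with the Mecke formula \cite{LP}. The letters $c,C$ denote positive constants depending only on $M$, and ``w.h.p.''\ means with probability tending to one.

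\subsection{Riemannian estimates}

We take $r_0$ so small that balls of radius at most $20r_0$ are strongly convex and the following facts hold at that scale. The Hessian of $\frac12\rho_p^2$ is $I+O(\rho_p^2)$, and it fixes the radial direction. Taylor's formula along a geodesic then gives, for $v,z\in T_xM$,
\begin{equation}\label{eq:cos}
\dist(\exp_xv,\exp_xz)^2=|v|^2-2\langle v,z\rangle+\big(1+O(|v|^2+|z|^2)\big)|z|^2,
\end{equation}
where the coefficient of $|z|^2$ lies in $[\frac12,2]$. The Euclidean Hessian in $z$ of the left side equals $2I$ at $v=z=0$, so we may assume that it is at most $4I$. Finally, the volume density in normal coordinates is $1+O(|v|^2)$. Hence
\begin{equation}\label{eq:vol}
\frac{\mathrm d}{\mathrm d\Lambda_s}\,n\vol(B_s(x))=1+O(s^2)\in[\tfrac12,2].
\end{equation}

\subsection{Notation}

In Sections \ref{sec:pockets}--\ref{sec:first} we fix $1\le k\le d-1$ and a \emph{reference radius} $r$, with $r\to0$ and $\Lambda=\Lambda_r\to\infty$. Statements are meant for large $n$. Put
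\[
K=\log^3\Lambda,\qquad h=\frac{rK}\Lambda,\qquad \zeta=\frac{r\log^2\Lambda}\Lambda,\qquad \eta=\Lambda^{-1/2},\qquad\delta=\Lambda^{-1/(2d)},
\]
\[
I_j=[r-j\zeta,\,r+j\zeta],\qquad t_-=\sqrt{t^2-2h^2}.
\]
Then $h^2/r\ll\zeta\ll h\ll\eta r$. In particular $t\in I_j$ implies $t_-\in I_{j+1}$.

We also fix a maximal $r$-separated set $\{x_i\}\subset M$ and a measurable partition of $M$ into \emph{cells} $M_i\subset B_r(x_i)$. We write $i\sim j$ if $i\ne j$ and $\dist(x_i,x_j)<10r$. This graph has degree at most $C$.

\section{Morse theory for the distance function}\label{sec:morse}

A finite set $\sigma$ contained in a ball of radius $r_0$ has a unique smallest enclosing closed ball. Its center $c(\sigma)$ and radius $\rho(\sigma)$ are the \emph{center} and \emph{radius} of $\sigma$. We call $\sigma\subset\cP_n$ a \emph{critical face} if the open ball $B_{\rho(\sigma)}(c(\sigma))$ contains no point of $\cP_n$. We need a local version of the discrete Morse theory of Bauer and Edelsbrunner \cite{BE}.

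\begin{lem}\label{lem:morse}
Let $0<s<t\le r_0$. Let $Q$ be either $M$, or a ball of radius at most $r_0$ with $\partial Q\subset U_s$. Let $\cN_t\simeq U_t\cap Q$ be the nerve of the sets $B_t(p)\cap Q$. Then $\cN_t$ is obtained from $\cN_s$ by a sequence of elementary expansions and attachments of single simplexes. The attached simplexes are the critical faces with center in $Q$ and radius in $[s,t)$.
\end{lem}

\begin{proof}
For $\tau\in\cN_t$ let $f(\tau)=\min_{\overline Q}\max_{p\in\tau}\rho_p$. By strict convexity the minimum is attained at a unique point $x_\tau$. The simplexes outside $\cN_s$ are those with $f(\tau)\ge s$. Group them according to the pair $(f(\tau),x_\tau)$. A face of $\tau$ either has a smaller value of $f$ or lies in the same group. So the groups can be added in order of increasing $f$.

Consider the group $(f,x)$. Suppose that $B_f(x)$ contains a point $q\in\cP_n$. Adding or removing $q$ does not change $\max_{p\in\tau}\rho_p$ near $x$, so by convexity it preserves the group. The group thus splits into pairs $\{\tau,\tau\cup\{q\}\}$. Added in order of dimension, these are elementary expansions.

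Otherwise $x\in V_s$, so $x\notin\partial Q$. Then every $\tau$ in the group has center $x$ and is critical. Conversely, every critical face with center in $Q$ and radius in $[s,t)$ lies in a group of this kind.
\end{proof}

\section{Change of variables}\label{sec:bp}

For $1\le j\le d$, let $\Sigma_j$ be the set of affinely independent tuples $\bth=(\theta_0,\dots,\theta_j)$ of unit vectors in $\R^d$ whose convex hull has $0$ in its relative interior. Such a tuple spans a linear $j$-plane $\Pi$. With $|\conv\bth|$ denoting $j$-dimensional volume, define
\begin{equation}\label{eq:D}
D_j=\frac{\binom dj}{(j+1)!\,d\,\omega_d^{\,j}}\cdot\frac{\omega_d\cdots\omega_{d-j+1}}{\omega_1\cdots\omega_j}\int_{(\mathbb S^{j-1})^{j+1}}\big(j!\,|\conv\bth|\big)^{d-j+1}\mathbf 1\{0\in\conv\bth\}\dd\bth .
\end{equation}
Let $\mathsf P_j$ be the probability measure on $\Sigma_j$ under which $\Pi$ is uniform and, given $\Pi$, the density of $\bth$ is proportional to the integrand in \eqref{eq:D}. This density is bounded. The next lemma is a form of \cite[Lemma 5.1]{BO} with an error that is uniform over all shapes $\bth$.

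\begin{lem}\label{lem:bp}
Consider the tuples $\mathbf y\in M^{j+1}$ of radius at most $r_0$ that lie on the boundary of their smallest enclosing ball. For $j>d$ they form a null set. For $1\le j\le d$ they are, up to a null set, the tuples $y_i=\exp_x(s\theta_i)$ with $\bth\in\Sigma_j$, and
\[
\frac{n^{j+1}}{(j+1)!}\dd\mathbf y=(1+O(s^2))\,D_j\,n\Lambda_s^{j-1}\dd x\dd\Lambda_s\,\mathsf P_j(\mathrm d\bth).
\]
\end{lem}

\begin{proof}
By \eqref{eq:cos}, the points $\exp_x(s\theta_i)$ have center $x$ exactly when $0\in\conv\bth$. If a proper subtuple already has this property, the other points lie on a sphere determined by that subtuple, which is a null event. Otherwise $\bth\in\Sigma_j$ by Carath\'eodory's theorem.

In $\R^d$ the formula holds without an error term. It is the spherical Blaschke--Petkantschin formula \cite{ENR}, rewritten using $n^js^{dj-1}\dd s=\Lambda_s^{j-1}\dd\Lambda_s/(d\,\omega_d^j)$. We compare the two Jacobians.

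Let $v_i=s\theta_i$, and let $H_i$ be the Hessian of $\frac12\rho_{y_i}^2$ at $x$. Vary $x$ by $\xi$, and vary $(v_i)$ covariantly by a vector $(w_i)$ tangent to the cone over $\Sigma_j$. Since $v_i=-\nabla\frac12\rho_{y_i}^2(x)$, the variation of $y_i$ is $(\mathrm d\exp_x)_{v_i}(H_i\xi+w_i)$. In $\R^d$ it is $\xi+w_i$. Each $\mathrm d\exp_x$ has determinant $1+O(s^2)$. The remaining ratio of Jacobians is the determinant of $\xi\mapsto\Phi(H_0\xi,\dots,H_j\xi)$. Here $\Phi$ is the derivative at $(v_i)$ of the Euclidean circumcenter, so that $\Phi((\xi+w_i)_i)=\xi$.

Write $0=\sum\lambda_i\theta_i$ as a convex combination. The vector $z=\Phi(a_0,\dots,a_j)$ is characterized by two conditions: $\langle\theta_i,a_i-z\rangle$ does not depend on $i$, and $z-\sum\lambda_ia_i\in\Pi$. As $H_i$ is symmetric and fixes $\theta_i$, these give
\[
\Phi(H_0\xi,\dots,H_j\xi)=\xi+\mathrm{proj}_{\Pi^\perp}\sum\lambda_i(H_i-I)\xi .
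\]
This map has determinant $1+O(s^2)$, uniformly in $\bth$.
\end{proof}

By the Mecke formula, the intensity of critical $j$-faces is the measure in Lemma \ref{lem:bp} times $e^{-n\vol(B_s(x))}$. Integrate over $\Lambda_s-\Lambda_t$, using \eqref{eq:vol} and dominated convergence. For $t\to0$ and $\Lambda_t\to\infty$ we get
\begin{equation}\label{eq:count}
\E\,\#\{\text{critical $j$-faces with radius in }[t,r_0]\}\sim D_j\,n\Lambda_t^{j-1}W(t).
\end{equation}

\section{Betti Numbers -- Reduction to Local Counts}\label{sec:pockets}

This section is deterministic. Write $V=V_{r-3\zeta}$.

\begin{defn}
A point $x\in V$ is \emph{loose} if some $y\in V$ has $h\le\dist(x,y)\le r$. It is \emph{accompanied} if some $y\in V$ has $h\le\dist(x,y)\le\Lambda^4r$. If $x\in V$ is not loose, the set $V\cap B_h(x)$ is a \emph{pocket}.
\end{defn}

Two points of $V$ that are not loose either define the same pocket or are more than $r$ apart.

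\begin{defn}
Let $\sigma$ be a critical $k$-face with center $x$ and radius in $I_2$. Let $\cY=\cP_n\cap B_{r+3h}(x)$, and let $\theta_p\in T_xM$ be the unit vector pointing to $p\in\cY$. We call $\sigma$ \emph{regular} if $x$ is not loose and
\begin{equation}\label{eq:reg}
\dist\big(0,\conv\{\theta_p:p\in\tau\}\big)\ge\eta\quad\text{for all }\tau\subset\cY\text{ with }1\le|\tau|\le k+1,\ \tau\ne\sigma .
\end{equation}
All other critical faces of dimension at most $k$ with radius in $I_2$ are \emph{irregular}. A regular face is \emph{alive at $t$} if its radius is in $[t_-,t)$ and it has no coface in $\cC_t$. A radius $t$ is \emph{spoiled} if some irregular face has radius in $[t_-,t)$.
\end{defn}

Let $Z(t)$ be the number of regular faces alive at $t$, and let $N(t)$ be the number of pockets that meet $V_t$. Put $\iota=1$ if $k=d-1$, and $\iota=0$ otherwise.

\begin{prop}\label{prop:top}
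Let $t\in I_1$.
\begin{enumerate}
\item[(a)] We have $Z(t)\le N(t)$ and $\beta_k(t)\ge Z(t)+\iota N(t)-\beta_{k+1}(M)$.
\item[(b)] If there are no loose points, then
\[
\beta_k(t)\ge\beta_k(M)+Z(t)+\iota\,\big(N(t)-\beta_d(M)\big)_+ ,
\]
with equality if $t$ is not spoiled.
\item[(c)] If $k\le d-2$, there are no loose points, $t$ is not spoiled and $Z(t)=0$, then the pair $(M,U_t)$ is $(k+1)$-connected.
\end{enumerate}
\end{prop}

The proof uses three lemmas. For $x\in V$ not loose, put $Q=B_{4h}(x)$ and $X_t=U_t\cap Q$, with nerve $\cN_t$. Since $V\cap\overline Q\subset B_h(x)$, Lemma \ref{lem:morse} applies to $Q$ for all $s\ge r-3\zeta$.

\begin{lem}\label{lem:hull}
For $t\in I_2$, the inclusion $X_{t_-}\to X_t$ factors through a $(d-2)$-connected space. On $H_{d-1}$ it has rank $1$ if $V_t\cap Q\ne\emptyset$, and rank $0$ otherwise.
\end{lem}

\begin{proof}
If $V_t\cap Q$ is empty, then $X_t=Q$. Otherwise let $A\subset B_h(x)$ be the convex hull of the compact set $V_t\cap Q$ in normal coordinates at $x$. For $p\in\cP_n\cap B_{2r}(x)$, the function $\rho_p^2(\exp_xz)-2|z|^2$ is concave. It is at least $t^2-2h^2$ on $V_t\cap Q$, hence also on $A$. Therefore $A\subset V_{t_-}$, and
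\[
X_{t_-}\subset Q\setminus A\subset X_t,\qquad Q\setminus A\simeq\mathbb S^{d-1}.
\]
The sphere $\partial B_{2h}(x)$ lies in $X_{t_-}$. It is nontrivial in $H_{d-1}(X_t)$, because it encloses a point of $V_t$.
\end{proof}

\begin{lem}\label{lem:reg}
Let $\sigma$ be a regular face with center $x$ and radius $s$, and let $\Pi\subset T_xM$ be the span of its directions.
\begin{enumerate}
\item[(a)] Let $t^2=s^2+a^2$ with $0<a\le\sqrt2h$. If $y\in\bigcap_{p\in\sigma}B_t(p)$ and $z=\exp_x^{-1}y$, then
\[
2s\eta\,|\mathrm{proj}_\Pi z|+(1-Cr^2)|z|^2<a^2 .
\]
In particular $|z|<2h$. This part uses \eqref{eq:reg} only for $\tau\subsetneq\sigma$.
\item[(b)] Let $t\in I_2$. Let $\tau\ne\sigma$ be a set of at most $k+1$ points of $\cP_n$, all within distance $t$ of a point $y\in B_{2h}(x)$. Then $\tau\in\cN_{t_-}$.
\item[(c)] No other critical face of dimension at most $k$ with radius in $I_2$ is centered in the pocket of $x$.
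\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:reg}, $\conv\{\theta_p:p\in\sigma\}$ contains the ball of radius $\eta$ about $0$ in $\Pi$. So some $p\in\sigma$ has $\langle\theta_p,z\rangle\le-\eta|\mathrm{proj}_\Pi z|$. Apply \eqref{eq:cos} to this $p$.

(b) We have $\tau\subset\cY$. By \eqref{eq:reg} there is a unit vector $e$ with $\langle\theta_p,e\rangle\ge\eta$ for all $p\in\tau$. Write $y=\exp_xz$ and put $y'=\exp_x(z+he)\in Q$. Since $\rho_p(x)\ge r/2$, formula \eqref{eq:cos} gives
\[
\rho_p^2(y')\le\rho_p^2(y)-r\eta h+18h^2<t^2-2h^2\qquad(p\in\tau).
\]

(c) For such a face $\tau$, part (b) with $y=c(\tau)$ and $t=\rho(\tau)$ would give a smaller enclosing ball.
\end{proof}

From now on each pocket is given one ball $Q=B_{4h}(x)$, with $x$ not loose. We take $x$ to be the center of the regular face in the pocket, if there is one. These balls are disjoint. Let $Z_Q(t),N_Q(t)\in\{0,1\}$ be the contributions of the pocket to $Z(t)$ and $N(t)$.

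\begin{lem}\label{lem:local}
Let $t\in I_1$. Then $\beta_k(X_t)\ge Z_Q(t)+\iota N_Q(t)$, with equality if $t$ is not spoiled. If $t$ is not spoiled, $Z_Q(t)=0$ and $k\le d-2$, then $X_t$ is $k$-connected.
\end{lem}

\begin{proof}
By Lemma \ref{lem:hull}, the image of $H_k(\cN_{t_-})$ in $H_k(\cN_t)$ has dimension $\iota N_Q(t)$.

Suppose that the pocket has a regular face $\sigma$, of radius $s$, which is alive at $t$. Its facets lie in $\cN_{s_-}$ by Lemma \ref{lem:reg}(b). Since $k-1\le d-2$, Lemma \ref{lem:hull} shows that the reduced cycle $\partial\sigma$ bounds in $\cN_s$. As $\sigma\notin\cN_s$, we obtain a $k$-cycle of $\cN_t$ in which $\sigma$ has coefficient one. The indicator cochain of $\sigma$ is a cocycle on $\cN_t$, because $\sigma$ has no coface. It vanishes on $\cN_{t_-}$. So the class of our cycle is outside the image of $H_k(\cN_{t_-})$. This proves the inequality.

Now let $t$ be unspoiled. In passing from $\cN_{t_-}$ to $\cN_t$, Lemma \ref{lem:morse} attaches at most one simplex of dimension at most $k$, namely a regular face $\sigma$. Hence $\dim H_k(\cN_t,\cN_{t_-})\le1$, which gives equality when $Z_Q(t)=1$.

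When $Z_Q(t)=0$, we claim that the pair $(\cN_t,\cN_{t_-})$ is $k$-connected. This is clear if no such $\sigma$ is attached. Otherwise $\sigma$ has a coface $\tau=\sigma\cup\{p\}\in\cC_t$. By Lemma \ref{lem:reg}(a), the balls of $\tau$ have a common point in $B_{2h}(x)$, so $\tau\in\cN_t$. By Lemma \ref{lem:reg}(b), every proper face of $\tau$ other than $\sigma$ lies in $\cN_{t_-}$. We may thus attach $\sigma$ first, which shows that $(\cN_t,\cN_{t_-}\cup\{\sigma\})$ is $k$-connected. Since $\cN_{t_-}\cup\{\sigma,\tau\}$ collapses onto $\cN_{t_-}$, the claim follows.

So the inclusion $X_{t_-}\to X_t$ is surjective on homology and homotopy in degrees at most $k$. Lemma \ref{lem:hull} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:top}]
If $N_Q(t)=0$ then $X_t=Q$, and so $Z_Q(t)=0$ by Lemma \ref{lem:local}. Hence $Z(t)\le N(t)$.

The sets $V_t\cap Q$ are open and closed in $V_t$. By excision,
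\[
\bigoplus_QH_{k+1}(Q,X_t)\cong\bigoplus_QH_k(X_t)
\]
is a direct summand of $H_{k+1}(M,U_t)$. It is the whole group when there are no loose points. Part (a) now follows from Lemma \ref{lem:local} and the exact sequence
\[
H_{k+1}(M)\to H_{k+1}(M,U_t)\to H_k(U_t)\to H_k(M)\to H_k(M,U_t).
\]

Suppose that there are no loose points. Then $V_t$ lies in a union $A$ of disjoint small closed balls. The map $H_j(M)\to H_j(M,U_t)$ factors through $H_j(M,M\setminus A)$, so it is zero for $j<d$. For $j=d$ it is injective if $V_t\neq\emptyset$, since $M$ is connected. The same sequence and Lemma \ref{lem:local} give (b).

In (c), each pair $(Q,X_t)$ is $(k+1)$-connected by Lemma \ref{lem:local}. The open sets $U_t$ and $\bigsqcup Q$ cover $M$, so $M$ is their homotopy pushout over $\bigsqcup X_t$. Connectivity of a map is preserved under homotopy pushout.
\end{proof}

\section{Expected Numbers of Faces}\label{sec:faces}

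The next proposition gives the birth rate and the lifetime distribution of regular faces.

\begin{prop}\label{prop:faces}
For each class of faces below, the intensity of centers $x\in M$ and radii $s\in I_2$ equals
\[
D_k\,n\Lambda^{k-1}e^{-n\vol(B_s(x))}\dd x\dd\Lambda_s
\]
times the stated factor. The errors are uniform in $x$, $s$ and $a$.
\begin{enumerate}
\item[(a)] Irregular faces, and regular faces with an accompanied center: $O(\delta)$.
\item[(b)] Regular faces with no coface in $\cC_t$, where $t^2=s^2+a^2$ and $0\le a\le\sqrt2h$:
\[
(1+O(r^2))\exp\big(-(1+O(r^2))\,\gamma_k\Lambda a/r\big)+O(\delta).
\]
\end{enumerate}
\end{prop}

We first show that accompanied points, and hence loose points, are rare.

\begin{lem}\label{lem:loose}
\begin{enumerate}
\item[(a)] Let $x\in M$ and $s\in I_4$. Given that $B_s(x)\cap\cP_n=\emptyset$, the probability that some $y\in V$ has $h/2\le\dist(x,y)\le2\Lambda^4r$ is at most $e^{-cK}$.
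\item[(b)] The expected number of cells containing an accompanied point is at most $e^{-cK}nW(r)$.
\item[(c)] Each cell meets $V$ with probability at most $C\Lambda^de^{-\Lambda/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take an $(r/\Lambda)$-net of $B_{3\Lambda^4r}(x)$ with at most $C\Lambda^{5d}$ points. If $y$ exists, then $B_{r-4\zeta}(y')$ contains no point of $\cP_n$ for some net point $y'$ with $\dist(x,y')\ge h/3$. By a union bound it suffices to show that
\[
n\vol\big(B_{r-4\zeta}(y')\setminus B_s(x)\big)\ge cK .
\]
This is clear if $\dist(x,y')>3r$. Otherwise let $z=\exp_{y'}^{-1}x$. For unit vectors $v$ with $\langle v,z\rangle\le-|z|/2$, formula \eqref{eq:cos} gives $\dist(\exp_{y'}(bv),x)\ge b+h/6$. So the set contains all such points $\exp_{y'}(bv)$ with $r+4\zeta-h/6\le b<r-4\zeta$. Their volume is at least $cr^{d-1}h$, and $nr^{d-1}h=K/\omega_d$.

(b) If $x'$ is accompanied, then every $x\in B_{r/\Lambda}(x')$ satisfies both the condition and the event in (a), with $s=r-4\zeta$. The number of cells in question is at most $C(\Lambda/r)^d$ times the volume of the set of such $x$. Its expectation is therefore at most $Cn\Lambda^{d-1}e^{-cK}W(r-4\zeta)$. By \eqref{eq:vol}, $W(r-4\zeta)\le e^{C\log^2\Lambda}W(r)$, and $\log^2\Lambda=o(K)$.

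(c) If the cell meets $V$, then one of the $C\Lambda^d$ points of an $(r/\Lambda)$-net of the cell is the center of an empty ball of radius $r-4\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:faces}]
We have $\Lambda_s/\Lambda=1+o(\delta)$. By Lemma \ref{lem:bp}, faces of dimension less than $k$ contribute a factor $O(1/\Lambda)$. For $k$-faces, the Mecke formula reduces the problem to the following model. The face is $\sigma=\exp_x(s\bth)$, where $\bth$ has law $\mathsf P_k$. The other points form an independent Poisson process outside $B_s(x)$.

\medskip\noindent\textbf{Step 1:} We prove (a). Adding the points of $\sigma$ only shrinks $V$. So $x$ is accompanied with probability at most $e^{-cK}$, by Lemma \ref{lem:loose}(a).

The directions of the points of $\cY\setminus\sigma$ form a Poisson process on the unit sphere, with intensity at most $CK$. A set $\tau$ in \eqref{eq:reg} contains at most $k$ points of $\sigma$. Hence \eqref{eq:reg} fails with probability at most
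\[
CK^{k+1}\max\P\big(\dist(0,\conv\{e_1,\dots,e_l\})<\eta\big).
\]
Here $l\le k+1$, and the list $e_1,\dots,e_l$ consists of at most $k$ of the $\theta_i$, followed by independent uniform unit vectors of $\R^d$.

At the cost of a constant factor, we may take the $\theta_i$ to be independent and uniform in a $k$-plane. Each $e_i$ is then uniform on the unit sphere of a space in which its predecessors span a proper subspace. Its distance from that subspace is less than $\epsilon$ with probability $O(\epsilon)$. If none of these events occurs, the $e_i$ span a parallelepiped of volume at least $\epsilon^k$. In that case each $e_i$ is at distance at least $\epsilon^k$ from the span of all the others. Every convex combination then has norm at least $\epsilon^k/(k+1)$.

Take $\epsilon^k=(k+1)\eta$. The failure probability is $O(K^{k+1}\Lambda^{-1/(2k)})=O(\delta)$.

\medskip\noindent\textbf{Step 2:} We prove (b). For $a=0$ the coface condition is vacuous, so let $a>0$. By Step 1 we may assume \eqref{eq:reg} for $\tau\subsetneq\sigma$ and ignore the other regularity conditions. Let $A\subset T_xM$ be the set $\bigcap_{p\in\sigma}B_t(p)$ in normal coordinates. By \eqref{eq:cos}, it contains the ball of radius $(1-Cr^2)a$ in $\Pi^\perp$. With Lemma \ref{lem:reg}(a) this gives, for unit vectors $v$,
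\[
\psi(v):=\sup_{z\in A}\langle v,z\rangle=(1+O(r^2))\,a\,|\mathrm{proj}_{\Pi^\perp}v|+O\big(h^2/(r\eta)\big).
\]
A point $p=\exp_x(bv)$ with $b\ge s$ can give a coface only if $b\le s+3h$. For such $p$ and $z\in A$, formula \eqref{eq:cos} reads
\[
\rho_p^2(\exp_xz)-t^2=2b\big(b-s-\langle v,z\rangle+O(h^2/r)\big).
\]
So the set of $p$ that give a coface lies between the two sets $\{0\le b-s<\psi(v)\pm Ch^2/r\}$. We have $\int_{\mathbb S^{d-1}}|\mathrm{proj}_{\Pi^\perp}v|\dd v=\omega_d\gamma_k$. The expected number of Poisson points in that set is therefore
\[
(1+O(r^2))\,\gamma_k\Lambda a/r+O\big(K^2/(\Lambda\eta)\big).
\]
The last term is $o(\delta)$, and the probability that the set is empty is as stated.
\end{proof}

We integrate Proposition \ref{prop:faces} over $s\in[r_-,r)$, with $a^2=r^2-s^2$. In this range $n\vol(B_s(x))=n\vol(B_r(x))+O(K^2/\Lambda)$, by \eqref{eq:vol}. The terms $O(\delta)$ contribute $O(\delta K^2\mu_k)=o(\mu_k)$. Hence
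\begin{equation}\label{eq:mean}
\E Z(r)\sim D_k\,n\Lambda^{k-1}W(r)\int_0^\infty e^{-\gamma_k\Lambda a/r}\,\frac{d\cdot\Lambda a}{r^2}\dd a=\mu_k .
\end{equation}
In the same way,
\begin{equation}\label{eq:bad}
\E\,\#\{\text{faces as in Proposition \ref{prop:faces}(a) with radius in }[r_-,r)\}=o(\mu_k).
\end{equation}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

An event is \emph{local at $i$} if it is determined by $\cP_n\cap B_{5r}(x_i)$. The following lemma is proved in the appendix.

\begin{lem}\label{lem:lll}
Let $G_i$ and $E_i$ be local at $i$. Put $G=\sum\mathbf 1_{G_i}$, $\lambda=\E G$ and $E=\bigcup E_i$. Suppose that
\[
\max_i\P(G_i\cup E_i)\to0,\qquad \sum_i\P(E_i)+\sum_{i\sim j}\P(G_i\cap G_j)=o(\lambda).
\]
Then $\P(G=0)$ and $\P(\{G=0\}\setminus E)$ are both $e^{-(1+o(1))\lambda}$. For each fixed integer $b\ge0$,
\[
\P(G\le b)\le(1+2\lambda)^b\,\P(G=0),\qquad \P(\{G\le b\}\cap E)\le o(\lambda)(1+2\lambda)^b\,\P(G=0).
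\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $b=\beta_k(M)+\beta_{k+1}(M)$. Let $G_i$ be the event that a regular face centered in $M_i$ is alive at $r$. Let $E_i$ be the event that $M_i$ contains a loose point, or the center of an irregular face with radius in $[r_-,r)$.

These events are local. By Lemma \ref{lem:reg}(c), two regular faces centered in equal or adjacent cells have accompanied centers. So \eqref{eq:mean}, \eqref{eq:bad} and Lemma \ref{lem:loose} give the hypotheses of Lemma \ref{lem:lll}, with $\lambda\sim\mu_k$. Passing to subsequences, we may assume that $\mu_k$ and $\nu$ converge in $[0,\infty]$.

\medskip\noindent\textbf{The case $k\le d-2$:} Proposition \ref{prop:top} gives
\begin{align*}
\{G=0\}\setminus E&\subset\{(M,U_r)\text{ is $(k+1)$-connected}\}\\
&\subset\{\beta_k(r)=\beta_k(M)\}\subset\{G=0\}\cup\big(\{G\le b\}\cap E\big).
\end{align*}
The first event has probability $e^{-(1+o(1))\lambda}$. The last has probability at most $(1+o(\lambda))\P(G=0)$ if $\lambda$ is bounded, and at most $(1+2\lambda)^b\P(G=0)$ if $\lambda\to\infty$. Both bounds are $e^{-(1+o(1))\lambda}$.

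\medskip\noindent\textbf{The case $k=d-1$:} Write $N=N(r)$, $Z=Z(r)$ and $\mu=\mu_{d-1}$. Note that $\mu$ has order $\nu/\Lambda^2$. We first show that $\E N\sim\nu$.

For a pocket, let $C_d$ count its critical $d$-faces with radius at least $r$. Let $C_{d-1}$ and $C'_{d-1}$ count its critical $(d-1)$-faces with radius at least $r$ and with radius in $[r_-,r)$, respectively. We have $X_{r_0}=Q$ and $H_d(Q,X_r)\cong H_{d-1}(X_r)$. Almost surely no critical face has dimension above $d$. So Lemmas \ref{lem:morse} and \ref{lem:hull} give
\[
C_d-C_{d-1}\le\beta_{d-1}(X_r)\le C_d,\qquad N_Q(r)\le\beta_{d-1}(X_r)\le N_Q(r)+C'_{d-1}.
\]
Sum over the pockets and use \eqref{eq:count}. The $(d-1)$-faces contribute $O(\nu/\Lambda)$ in expectation. A $d$-face with radius at least $r$ that is not centered in a pocket either has radius above $r+\zeta$, or has radius in $[r,r+\zeta]$ and a loose center. These faces contribute $o(\nu)$, by \eqref{eq:vol}, \eqref{eq:count} and Lemma \ref{lem:loose}(a). Thus $\E N\sim\nu$.

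Assign each pocket to the first cell that contains one of its non-loose points. At most $C$ pockets are assigned to any cell. Let $G_i'$ be the local event that a pocket meeting $V_r$ is assigned to $M_i$, and let $G'=\sum\mathbf 1_{G'_i}$. If two pockets are assigned to equal or adjacent cells, those cells contain accompanied points. By Lemma \ref{lem:loose}(b),
\begin{equation}\label{eq:pairs}
\E(N-G')+\sum_{i\sim j}\P(G_i'\cap G_j')=o(\mu).
\end{equation}
So Lemma \ref{lem:lll} applies to $G_i'$ and $E_i$, with $\lambda'=\E G'\sim\nu$.

On $\{G'=0\}\setminus E$ we have $U_r=M$. By Proposition \ref{prop:top}(a), recovery implies $G'\le b$. If $\nu\to\infty$, the recovery probability is therefore $e^{-(1+o(1))\nu}$, as required.

Suppose that $\nu$ is bounded. By Theorem \ref{thm:agg}, Lemma \ref{lem:loose}(c) and \eqref{eq:pairs}, the law of $N$ is within $o(\mu)$ of $\mathrm{Poisson}(\lambda')$ in total variation. Also $\P(E)=o(\mu)$, and outside $E$ equality holds in Proposition \ref{prop:top}(b). If $\beta_d(M)=0$, failure then means $N\ge1$, and the result follows.

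If $\beta_d(M)=1$, failure outside $E$ means that $N\ge2$ or $Z\ge1$. Lemma \ref{lem:lll} for the events $G_i$ gives $\P(Z\ge1)\sim\mu$. If both $N\ge2$ and $Z\ge1$, then either there is an accompanied point, or $G_i\cap G_j'$ occurs for some distinct non-adjacent $i,j$. By independence, this has probability $o(\mu)+O(\mu\nu)=o(\mu+\nu^2)$. So the failure probability is
\[
1-(1+\lambda')e^{-\lambda'}+\mu+o(\mu+\nu^2).
\]
This gives the stated formula both when $\nu\to0$ and when $\nu$ has a positive limit.
\end{proof}

\section{Proof of Theorem \ref{thm:first}}\label{sec:first}

We begin by excluding, all at once, the radii well below the threshold.

\begin{prop}\label{prop:early}
Let $1\le k\le d-1$. Let $t_1$ satisfy $\Lambda_{t_1}\sim\log n$ and $n\Lambda_{t_1}^{k-2}e^{-\Lambda_{t_1}}\ge(\log\log n)^{3/2}$. Then w.h.p.\ $\beta_k(t)>\beta_k(M)$ for all $t\in[t_0,t_1]$.
\end{prop}

\begin{proof}
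For a reference radius $r$, let $r'=r\sqrt{1+\Lambda^{-2}}$. Consider the regular faces that are alive at both $r$ and $r'$, and hence throughout $[r,r']$. Their expected number is at least $c\mu_k$, by Proposition \ref{prop:faces}(b) for the radii $s$ with $0<r^2-s^2\le r^2/\Lambda^2$. Apply Lemma \ref{lem:lll} to these faces as in Section \ref{sec:all}, and use Proposition \ref{prop:top}(a). This gives
\[
\P\big(\beta_k(t)\le\beta_k(M)\text{ for some }t\in[r,r']\big)\le Ce^{-c\mu_k}.
\]
The bound holds eventually along every sequence with $r\to0$ and $\Lambda\to\infty$. So there is a constant $\Lambda_*\ge d$ such that it holds whenever $\Lambda\ge\Lambda_*$ and $r\le1/\Lambda_*$.

For $\Lambda_*\le\Lambda\le\Lambda_{t_1}$ we have $W(r)\sim e^{-\Lambda}$, and $\Lambda^{k-2}e^{-\Lambda}$ is decreasing. Hence $\mu_k\ge c(\log\log n)^{3/2}$. Since $\Lambda_{r'}\ge\Lambda+1/\Lambda$, this range is covered by $O(\log^2n)$ intervals $[r,r']$, and a union bound applies.

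Now let $\Lambda\le\Lambda_*$. A regular $(k+1)$-simplex in $\R^d$ has a larger circumradius than its facets. Placing one point near each vertex of a suitably scaled copy, we find a constant $\epsilon\in(0,\frac12)$ with the following property. With probability at least $c\Lambda^{k+2}$, a given ball $B_{5r}(x)$ contains exactly $k+2$ points, all in $B_{2r}(x)$, and these span the boundary of a $(k+1)$-simplex in $\cC_t$ for all $t\in[r,(1+\epsilon)r]$. That boundary is a connected component of $\cC_t$.

There are at least $cr^{-d}$ disjoint such balls. So with probability at least $1-C\exp(-cn\Lambda^{k+1})$ there are more than $\beta_k(M)$ such components. The sum of the error terms over $r=(1+\epsilon)^jt_0$, $j\ge0$, tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
In Steps 1--5 we assume $k\le d-2$. Choose the reference radius with $\Lambda\sim\log n$ and $c_kn\Lambda^{k-2}e^{-\Lambda}=1$. Then
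\[
\Lambda=\log n+(k-2)\log\log n+\log c_k+O(\log\log n/\log n).
\]
Put $\kappa=\Lambda/\ell_k$. We refer to a radius $t$ by its \emph{time} $u=\kappa(\Lambda_t-\Lambda)$, and we set
\[
m(u)=e^{-u/\kappa},\qquad F(w)=e^{-\sqrt{2w}},\qquad L=2\gamma_k^2K^2 .
\]
Note that $\int_0^\infty F=1$. For $t\in I_2$, the times of $t_-$ and $t$ differ by less than $L$.

Define $u_0<u_1$ by $m(u_0)=\log^2\Lambda$ and $m(u_1)=\Lambda^{-2}$. The times in $J=[u_0-L,u_1]$ correspond to radii in $I_1$. On $J$, both $m$ and $L$ are bounded by powers of $\log\Lambda$, while $\delta$ and $1/\kappa$ decay like powers of $\Lambda$. By Proposition \ref{prop:early}, w.h.p.\ $\cR_k$ contains no time before $u_0$. By Lemma \ref{lem:loose}(b), w.h.p.\ there are no loose points.

\medskip\noindent\textbf{Step 1:} We construct the queue. Consider the critical faces of dimension at most $k$ whose radius has time in $J$. We call this time the \emph{birth} of the face. The expected number of these faces is $O(\kappa\log^2\Lambda)$.

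A regular face born at $u$ is alive on a time interval $(u,u+v]$, where $0<v<L$ almost surely. Radii $s$ and $\sqrt{s^2+a^2}$ differ in time by $\frac12(\gamma_k\Lambda a/r)^2(1+o(\delta))$. Moreover $n\vol(B_s(x))=\Lambda_s+o(\delta)$. By Proposition \ref{prop:faces}(b), the births of regular faces with $v\ge w$ therefore have intensity
\begin{equation}\label{eq:rate}
m(u)\big(F(w)+O(\delta)\big)\dd u,\qquad\text{uniformly in }w\ge0 .
\end{equation}
This includes the range $a>\sqrt2h$, where there are no such faces and $F(w)\le e^{-cK}$.

Let $R=\Lambda^3r$ and take a maximal $R$-separated set $\{z_j\}$. Partition $M$ into the sets $B_R(z_j)\setminus\bigcup_{l<j}B_R(z_l)$. Delete all points within $5r$ of the spheres $\partial B_R(z_l)$, and call the remaining sets \emph{blocks}. The deleted volume is $O(\Lambda^{-3})$, so w.h.p.\ all our faces are centered in blocks.

For each block, list the faces centered in it. Record their births, which of them are regular, and the lifetimes $v$ of the regular ones. The lists are independent. The probabilities $q_j$ that they are nonempty satisfy $q_j\le CR^d\kappa\log^2\Lambda$, so $\sum q_j^2\to0$. Replace the $j$-th list by a $\mathrm{Poisson}(q_j)$ number of independent copies, each conditioned to be nonempty. This can be coupled so that anything changes with probability at most $\sum q_j^2$. We may thus treat the nonempty lists as a Poisson process with the same intensity measure.

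Call a face \emph{simple} if it is regular and alone in its list, and \emph{exceptional} otherwise. In the Poisson model, the pairs $(u,v)$ of the simple faces form a Poisson process, independent of the exceptional faces. By Lemma \ref{lem:reg}(c), a regular exceptional face has an accompanied center. So exceptional births have intensity $O(\delta)m(u)$ by Proposition \ref{prop:faces}(a), and \eqref{eq:rate} also holds for simple faces.

Call a time $u\in[u_0,u_1]$ \emph{idle} if no simple face is alive at $u$. Call it \emph{clean} if no exceptional face is born in $[u-L,u]$. By Proposition \ref{prop:top}, w.h.p.\ we have $\beta_k\ge\beta_k(M)$ at all times in $[u_0,u_1]$, and at each of them
\begin{equation}\label{eq:idle}
\text{idle and clean}\ \Rightarrow\ (M,U_t)\text{ is $(k+1)$-connected}\ \Rightarrow\ \beta_k(t)=\beta_k(M)\ \Rightarrow\ \text{idle}.
\end{equation}
By independence, a time determined by the simple faces is clean with conditional probability $1-O(\delta L\log^2\Lambda)=1-o(1)$.

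\medskip\noindent\textbf{Step 2:} We count the births that find the queue empty. This parallels the counting of gaps in random coverings of the circle \cite{Janson}. Call the birth of a simple face \emph{fresh} if it occurs at an idle time. By \eqref{eq:rate}, the number of simple faces alive at $u\in[u_0,u_1]$ is Poisson with mean
\[
\int_0^Lm(u-w)\big(F(w)+O(\delta)\big)\dd w=m(u)+o(1),
\]
uniformly in $u$. So fresh births have intensity $(1+o(1))\,m(u)e^{-m(u)}$. Their expected number in $[u_0,u]$ is
\begin{equation}\label{eq:fresh}
(1+o(1))\,\kappa\big(e^{-m(u)}-e^{-m(u_0)}\big).
\end{equation}
Let $u^*$ be the time of the radius in the statement of the theorem. Then $m(u^*)=\log\log n-x+o(1)$, and \eqref{eq:fresh} at $u^*$ tends to $e^x/\ell_k$.

\medskip\noindent\textbf{Step 3:} We show that fresh births in $[u_0,u^*]$ do not cluster. Suppose that births at $u$ and $u+w$ are both fresh, where $0<w\le4L$. Then the first face has lifetime less than $w$. Also, no simple face is alive at $u$, and none born in $(u,u+w)$ is alive at $u+w$. Write $m=m(u)$. By \eqref{eq:rate} and the Mecke formula, such pairs have intensity at most
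\[
Cme^{-m}\cdot m\big(1-F(w)+C\delta\big)\exp\Big(-m\int_0^wF\Big).
\]
We have $1-F(w)\le\sqrt{2w}$ and $\int_0^wF\ge c\min(w,1)$. So the integral over $w\le4L$ is at most
\[
Cme^{-m}\big(m^{-1/2}+mL\delta+mLe^{-cm}\big)=o(me^{-m}),
\]
since $\frac12\log\Lambda\le m\le\log^2\Lambda$. Hence the expected number of such pairs tends to zero.

Cut $[u_0,u^*]$ into intervals of length between $L$ and $2L$. Consider the events that these intervals contain a fresh birth. Each is independent of the family of events for non-adjacent intervals, and their probabilities tend to zero uniformly. By the pair estimate and Theorem \ref{thm:agg},
\begin{equation}\label{eq:gumbel}
\P\big(\text{there is a fresh birth in }[u_0,u^*]\big)\to1-\exp(-e^x/\ell_k).
\end{equation}

\medskip\noindent\textbf{Step 4:} We deduce the law of $T_k$. If there is a fresh birth in $[u_0,u^*]$, the first one is clean except with probability $o(1)$. By \eqref{eq:idle}, the time of $T_k$ is then at most $u^*$.

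Conversely, suppose that the time of $T_k$ is at most $u^*$. Except with probability $o(1)$, there is then an idle time $u\in[u_0,u^*+L]$. The first simple birth at or after $u$ is fresh. It occurs by time $u+L$, except with probability $O(\kappa e^{-cL}\log\Lambda)=o(1)$. Indeed, this bounds the probability that some subinterval of $[u_0,u^*+2L]$ of length $L$ has no simple birth. Finally, the expected number of fresh births in $[u^*,u^*+2L]$ is $o(1)$. So the event in the theorem differs from the event in \eqref{eq:gumbel} with probability $o(1)$.

\medskip\noindent\textbf{Step 5:} We count the components. By \eqref{eq:count}, w.h.p.\ no critical face of dimension at most $k$ and radius at most $r_0$ appears at or after time $u_1-L$. Then $u_1$ is idle and clean. Let $t'$ be its radius. We have $H_j(M,U_{t'})=0$ for $j\le k+1$. By Lemma \ref{lem:morse} with $Q=M$, also $H_j(U_t,U_{t'})=0$ for $j\le k$ and $t\in[t',r_0]$. The exact sequence of the triple gives $H_j(M,U_t)=0$ for $j\le k+1$. Hence $[t',r_0]\subset\cR_k$.

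The function $\beta_k$ is a left-continuous step function. So the other components of $\cR_k$ correspond to the times in $[u_0,u_1)$ at which $\beta_k$ equals $\beta_k(M)$ and then jumps up. By Lemma \ref{lem:morse}, such a time is the birth of a critical $k$-face. By \eqref{eq:idle}, this birth is exceptional or fresh. Conversely, every clean fresh birth is such a time. The exceptional births and the fresh births that are not clean have expected number $o(\kappa)$.

It remains to count the fresh births in $[u_0,u_1)$. Their mean number is $(1+o(1))\kappa$ by \eqref{eq:fresh}. Cut this range into $O(\kappa\log\Lambda)$ intervals of length between $L$ and $2L$. The counts in non-adjacent intervals are independent. Each count is dominated by a Poisson variable of mean $O(L\log^2\Lambda)$. So the variance of the total is at most $\kappa(\log\Lambda)^C=o(\kappa^2)$. By Chebyshev's inequality, the number of components is asymptotic in probability to $\kappa\sim\log n/\ell_k$.

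\medskip\noindent\textbf{Step 6:} Let $k=d-1$. Now choose the reference radius with $\Lambda\sim\log n$ and $n\Lambda^{d-1}e^{-\Lambda}=1$. Define $t_1,t_2\in I_1$ by
\[
\Lambda_{t_1}=\Lambda-3\log\Lambda,\qquad\Lambda_{t_2}=\Lambda-\tfrac12\log\Lambda .
\]
By Proposition \ref{prop:early} and Theorem \ref{thm:all}, w.h.p.\ $\cR_{d-1}$ misses both $[t_0,t_1]$ and $t_2$. By Lemma \ref{lem:loose}(b), w.h.p.\ there are no loose points. By \eqref{eq:count}, w.h.p.\ no critical face of dimension at most $d-1$ has radius in $[(t_2)_-,r_0]$.

On these events $t_2$ is not spoiled and $Z(t_2)=0$. So Proposition \ref{prop:top}(b) gives $N(t_2)>\beta_d(M)$. As $N(t)$ is non-increasing, the same proposition shows that $\cR_{d-1}$ misses $[t_1,t_2]$. On $[t_2,r_0]$ the function $\beta_{d-1}$ is non-increasing by Lemma \ref{lem:morse}. Finally $U_{r_0}=M$, since $V$ is a union of pockets. Hence $\cR_{d-1}$ is a nonempty interval.
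\end{proof}

\section{Discussion}

For $1\le k\le d-2$, recovery takes place in three stages. It first occurs at $\Lambda\approx\log n+(k-2)\log\log n-\log\log\log n$, where a prescribed radius succeeds with probability only $(\log n)^{-1+o(1)}$. It becomes typical at $\log n+(k-2)\log\log n$. It becomes permanent at $\log n+(k-1)\log\log n$, as shown for the torus in \cite{Bob}. The stages separate because a spurious $k$-cycle lives for only about $\ell_k/\log n$ units of $\Lambda$. The filtration therefore makes of order $\log n$ nearly independent attempts per unit of $\Lambda$. In degree $d-1$ the main obstructions are the pockets themselves, which live for order one, and the three stages coincide.

Theorem \ref{thm:all} does not give the exponential rate when $\Lambda$ stays bounded, since the uncovered regions are then no longer small compared with $r$. We have also not treated manifolds with boundary.

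\appendix
\section{Rare Events with Local Dependence}

We use the following form of the Chen--Stein bound.

\begin{thm}[\cite{AGG}]\label{thm:agg}
Let $A_i$ be events indexed by the vertices of a finite graph. Suppose that each $A_i$ is independent of the family $\{A_j:j\ne i,\ j\not\sim i\}$. Then the total variation distance between $\sum\mathbf 1_{A_i}$ and the Poisson law with the same mean is at most
\[
\sum_i\P(A_i)^2+\sum_i\sum_{j\sim i}\big(\P(A_i)\P(A_j)+\P(A_i\cap A_j)\big).
\]
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:lll}]
Let $\Delta$ bound the degree of the cell graph, and let $p=\max_i\P(G_i\cup E_i)$. Let $(A_i)$ be either $(G_i)$ or $(G_i\cup E_i)$. Write $\bar A_S$ for the event that no $A_j$ with $j\in S$ occurs. The induction of Erd\H{o}s and Lov\'asz \cite{EL} gives
\begin{equation}\label{eq:lll}
\P(A_i\mid\bar A_S)\le\frac{\P(A_i)}{1-2\Delta p}\le2p\qquad(i\notin S).
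\end{equation}
Indeed, split $S$ into the set $S_1$ of neighbors of $i$ and the rest $S_2$. The left side is at most $\P(A_i)/\P(\bar A_{S_1}\mid\bar A_{S_2})$, and by induction the denominator is at least $1-2\Delta p$. With $A_i=G_i\cup E_i$, the chain rule gives $\P(\{G=0\}\setminus E)\ge e^{-(1+o(1))\lambda}$.

In the other direction,
\[
\P(G_i\mid\bar G_S)\ge\P(G_i\cap\bar G_{S_1}\mid\bar G_{S_2})\ge\P(G_i)-\sum_{j\in S_1}\P(G_i\cap G_j\mid\bar G_{S_2}).
\]
Removing the neighbors of $j$ from $S_2$, as above, bounds each term of the sum by $2\P(G_i\cap G_j)$. The chain rule now gives $\P(G=0)\le e^{-(1-o(1))\lambda}$.

Suppose that $G\le b$. Choose a maximal set $T$ of pairwise non-adjacent indices among those for which $G_j$ occurs. Then $\bar G_S$ holds, where $S$ consists of the indices that are neither in $T$ nor adjacent to $T$. By \eqref{eq:lll}, $\P(\bar G_S)\le2\P(G=0)$, and $\bar G_S=\{G=0\}$ if $T$ is empty. By independence,
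\[
\P(G\le b)\le\P(G=0)\sum_{|T|\le b}\ \prod_{j\in T}2\P(G_j)\le(1+2\lambda)^b\,\P(G=0).
\]
If in addition $E_i$ occurs, choose $T$ among the indices that are neither equal nor adjacent to $i$, and also remove $i$ and its neighbors from $S$. The same argument gives
\[
\P(\{G\le b\}\cap E_i)\le2\P(E_i)(1+2\lambda)^b\,\P(G=0).
\]
Summing over $i$ completes the proof.
\end{proof}

\end{document}
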